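# A short proof of one-third Hölder stability of Brenier maps from log-concave sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wang proved that Brenier maps from an isotropic log-concave source on $\mathbb R^d$ to targets in a ball of radius $R$ satisfy $\|T_\mu-T_\nu\|_{L^2}\le 17\,d^{2/3}R^{2/3}W_2(\mu,\nu)^{1/3}$. They deduced this from a weighted Lipschitz estimate for the potentials. We give a short proof of both results, in full generality and with smaller constants. It uses no regularity theory, no linearized equation and no semi-discrete calculus. The main step is one change of variables by the midpoint of two Brenier maps.

## 1. Introduction

Throughout, $d\ge1$ and $\rho=f\,dx$ is a log-concave probability measure on $\mathbb R^d$. We write

$$f=Z^{-1}e^{-V},\qquad V:\mathbb R^d\to[0,\infty]\ \text{convex and lower semicontinuous},\qquad \min V=0 .$$

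We call $\rho$ isotropic if it has mean zero and identity covariance. Let $T_\mu$ be the Brenier map from $\rho$ to $\mu$, and let $|Df|$ be the total variation of $f$ on $\mathbb R^d$. For $\lambda>0$ put

$$[w]_\lambda=\inf_{c\in\mathbb R}\Big\|\frac{w-c}{\lambda+V}\Big\|_{L^2(\rho)} .$$

**Theorem.** *Let $\rho$ be isotropic and log-concave, and let $\phi,\psi$ be convex $R$-Lipschitz functions on $\mathbb R^d$.*

**(a)** *Potential stability:*
$$[\phi-\psi]_{4d}\le \tfrac52\,W_2\big((\nabla\phi)_\#\rho,(\nabla\psi)_\#\rho\big).$$

**(b)** *For every $\lambda>0$, and without assuming isotropy,*
$$\|\nabla\phi-\nabla\psi\|_{L^2(\rho)}^3\le 6\sqrt3\,(\lambda+d)\,|Df|\,R^2\,[\phi-\psi]_\lambda .$$

**(c)** $|Df|\le 8d$.

**(d)** *Map stability: if $\mu,\nu$ are supported in a common ball of radius $R$, then*
$$\|T_\mu-T_\nu\|_{L^2(\rho)}\le\big(75\sqrt3\,d\,|Df|\,R^2\,W_2(\mu,\nu)\big)^{1/3}\le 11\,d^{2/3}R^{2/3}W_2(\mu,\nu)^{1/3}.$$

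### Previous results

Delalande and Mérigot [DM] deduced map stability from potential stability by a reverse Poincaré inequality, and we follow this scheme. The exponent $1/3$ was proved for uniform sources on convex bodies in [OAI], where it is also shown to be optimal for $d\ge2$.

For strongly log-concave sources, Lipschitz stability of potentials was proved by Letrouit and Manole [LM], who linearize the Monge–Ampère equation, and by Ruan [R], who differentiates the masses and barycentres of Laguerre cells. The paper [LM] also treats compactly supported log-concave sources, and shows that the unweighted estimate can fail for general ones. Han and Zhu [HZ] develop the linearized method further and obtain other weighted estimates.

For arbitrary log-concave sources the result is due to Wang and Wang [WW], and theirs is the only proof I know of. Parts (a)–(d) are their Theorem 1, Theorem 3, Proposition 4 and Corollary 5. Their constants are $3\sqrt e$, $8\sqrt3$, $12$, $120\sqrt{3e}$ and $17$, where ours are $5/2$, $6\sqrt3$, $8$, $75\sqrt3$ and $11$. A bound $|Df|\le Cd$ goes back to Eldan and Klartag [EK]; see also [EGT].

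### What is new

The contribution is the proof, above all that of (a). In [WW], part (a) requires:

- global regularity for the second boundary value problem for the Monge–Ampère equation;
- differentiability of its solution with respect to the target;
- an adjoint Neumann problem, and a weighted Bochner identity with a boundary term;
- smoothing and truncation of the source, with control of the weight in the limit.

We need none of these. We reverse the direction of transport and compare two Brenier maps from a common measure, one onto $\rho$ and one onto a perturbation of $\rho$. The change of variables used in the transport proof of the Prékopa–Leindler inequality bounds their distance by a weighted Hellinger distance (Lemma 2). This works directly for nonsmooth, extended-valued $V$. Part (a) then follows from the convexity of the maximal correlation (Lemma 3) and Young's inequality.

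The other steps also become shorter. For (b), we truncate at a constant level on each sublevel set of $V$, which avoids the variable threshold and the nonlinear BV approximation of [WW]. For (c), one tangent-plane inequality replaces their use of Brunn–Minkowski, Grünbaum's inequality and a tail comparison.

Several ideas are borrowed. The weight $U=4d+V$, a multiplier of the form $cU^2-|x|^2$, the contraction in Lemma 1 and the perimeter scaling in Section 4 come from [WW]. The truncation argument follows [R, WW]. Lemma 2 is a weighted analogue of Kolesnikov's two-map Talagrand inequality (see [K] and [GMW, Lemma 2.2]). Lemma 3 is a nonlinear substitute for the adjoint pairing of [LM].

## 2. Standard facts

For random variables, $\|\cdot\|$ denotes the $L^2$ norm. For probability measures with finite second moments, the maximal correlation is

$$\mathcal C(\eta,\mu)=\sup\{\mathbb E[X\cdot Y]:\ X\sim\eta,\ Y\sim\mu\}.$$

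We use two textbook results on optimal transport.

**(F1) Brenier's theorem** ([B]; [V, Theorem 2.12]). If $\eta$ has a density, there is an $\eta$-a.e. unique gradient $\nabla u$ of a convex function that pushes $\eta$ to $\mu$. The coupling $(X,\nabla u(X))$ attains $\mathcal C(\eta,\mu)$. If $\mu$ is supported in $\overline B(0,R)$, we may take $u$ to be $R$-Lipschitz on $\mathbb R^d$, by replacing it with the supremum of its affine minorants with slopes in that ball.

**(F2) Change of variables** ([M, Section 4]; see also [V, Theorem 4.8]). Let $u$ be convex on an open convex set $O$, and let $D^2u$ be its almost everywhere defined Hessian. For Borel $F\ge0$,
$$\int_O F(\nabla u)\det D^2u\,dy\le\int_{\mathbb R^d}F\,dx .$$
If $\nabla u$ pushes a probability density $h$ to a density $k$, then $h=k(\nabla u)\det D^2u$ almost everywhere on $\{h>0\}$.

We also use basic facts on log-concave densities. The function $V$ grows at least linearly, so $|x|$ and $V$ have finite moments of all orders under $\rho$. Marginals and convolutions of log-concave densities are log-concave. A log-concave density on $\mathbb R$ with variance at least $1$ is bounded by $1$ [LV, Lemma 5.5].

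## 3. Potential stability

In this section $\rho$ is isotropic and $U=4d+V$.

**Lemma 1.** *For all $x$, we have $|x|\le d+1+V(x)$. In particular, $|x|\le U(x)-2d$.*

*Proof.* Assume $x\neq0$ and $V(x)<\infty$. Put $F(y)=(1+y\cdot x/|x|)^2$ and $y_s=(1-s)y+sx$ for $0\le s<1$. Convexity and $V\ge0$ give $f(y)\le e^{sV(x)}f(y_s)$. By isotropy,

$$(1+s|x|)^2+(1-s)^2=\int F(y_s)f(y)\,dy\le e^{sV(x)}\int F(y_s)f(y_s)\,dy=\frac{2e^{sV(x)}}{(1-s)^d}.$$

The two ends agree at $s=0$. Comparing their derivatives there gives $2|x|-2\le 2V(x)+2d$. ∎

The next lemma is the main step. We test the midpoint of two maps against $U^2-|x|^2$. The concave term $-|x|^2$ produces the squared distance between the maps. The loss caused by the term $U^2$ is paid for by the gain in the Jacobian of the midpoint map.

**Lemma 2.** *Let $\sigma=r^2\rho$ be a probability measure, where $|1/r-1|\le 1/10$. Let $Y$ be any random vector with a density, and let $u_0,u_1$ be convex functions with*
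$$X_0=\nabla u_0(Y)\sim\rho,\qquad X_1=\nabla u_1(Y)\sim\sigma .$$
*Then*
$$\|X_1-X_0\|\le 5H,\qquad\text{where } H=\|U(r-1)\|_{L^2(\rho)} .$$

*Proof.* Write $f=ce^{-U}$, and let $h$ be the density of $Y$. Set

$$a=\frac1{r(X_1)},\qquad U_j=U(X_j),\qquad P_j=(U_j,X_j),\qquad \bar P=(\bar U,\bar X)=\frac{P_0+P_1}2 .$$

Then $|a-1|\le1/10$ and $H=\|(a-1)U_1\|$. Let $Q$ be the quadratic form $Q(s,x)=s^2-|x|^2$. Since $X_0\sim\rho$ and $X_1\sim r^2\rho$,

$$I:=\int Q(U(x),x)f(x)\,dx=\mathbb E\,Q(P_0)=\mathbb E\,[a^2Q(P_1)]<\infty. \tag{1}$$

*Step 1: Jacobians.* Let $J_j=\det D^2u_j(Y)$. By (F2), almost surely
$$0<h(Y)=ce^{-U_0}J_0=ca^{-2}e^{-U_1}J_1 .$$
Therefore

$$ce^{-\bar U}\sqrt{J_0J_1}=a\,h(Y),\qquad b:=\log\frac{J_1}{J_0}=U_1-U_0+2\log a . \tag{2}$$

Let $J$ be the Hessian determinant of $(u_0+u_1)/2$ at $Y$. Minkowski's determinant inequality gives

$$J\ge\Big(\frac{J_0^{1/d}+J_1^{1/d}}2\Big)^d=\sqrt{J_0J_1}\,\cosh^d\!\Big(\frac b{2d}\Big)\ge\sqrt{J_0J_1}\,\Big(1+\frac{b^2}{8d}\Big). \tag{3}$$

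*Step 2: change of variables.* Lemma 1 and convexity give $|\bar X|+2d\le U(\bar X)\le\bar U$. The function $s\mapsto Q(s,x)e^{-s}$ decreases for $s\ge|x|+2$, so

$$Q(U(\bar X),\bar X)\,f(\bar X)\ge c\,Q(\bar P)\,e^{-\bar U}.$$

Also, since $\bar U\ge 4d$,
$$Q(\bar P)\ge \bar U^2-(\bar U-2d)^2\ge12d^2 .$$

The integrand in (1), taken to be zero where $f=0$, is nonnegative by Lemma 1. Apply (F2) to this integrand and the convex function $(u_0+u_1)/2$, and then use (2) and (3):

$$I\ge\mathbb E\Big[\frac{c\,Q(\bar P)e^{-\bar U}J}{h(Y)}\Big]\ge\mathbb E\Big[a\,Q(\bar P)\Big(1+\frac{b^2}{8d}\Big)\Big]\ge\mathbb E\,[aQ(\bar P)]+\|b\|^2 . \tag{4}$$

In particular, $\|b\|$ is finite.

*Step 3: algebra.* Every quadratic form satisfies

$$Q(P_0)+a^2Q(P_1)-2aQ(\bar P)=Q(aP_1-P_0)-\frac a2\,Q(P_1-P_0).$$

By (1) and (4), the left side has expectation at least $2\|b\|^2$. Put $N=\|X_1-X_0\|$, and drop the term $-\frac a2(U_1-U_0)^2$ on the right. This gives

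$$2\|b\|^2+\|aX_1-X_0\|^2\le\|aU_1-U_0\|^2+\tfrac{11}{20}N^2 . \tag{5}$$

By (2),
$$aU_1-U_0-b=(a-1)U_1-2\log a .$$
The numbers $(a-1)U_1$ and $2\log a$ have the same sign, and $|2\log a|\le4|a-1|\le|a-1|U_1$. So their difference is at most $|a-1|U_1$ in absolute value, and
$$\|aU_1-U_0\|^2\le2\|b\|^2+2H^2 .$$

The terms in $b$ now cancel in (5). Since $\|(a-1)X_1\|\le H$ by Lemma 1,

$$N\le H+\|aX_1-X_0\|\le H+\sqrt{2H^2+\tfrac{11}{20}N^2}.$$

If $N>5H$, division by $N$ gives $1\le0.2+\sqrt{0.63}<1$, a contradiction. ∎

The bound in Lemma 2 does not depend on the law of $Y$, so we can integrate it along a segment of random vectors.

**Lemma 3.** *Let $\sigma$ and $H$ be as in Lemma 2. For all $\mu,\nu$ with finite second moments,*

$$\big[\mathcal C(\sigma,\mu)-\mathcal C(\rho,\mu)\big]-\big[\mathcal C(\sigma,\nu)-\mathcal C(\rho,\nu)\big]\le5H\,W_2(\mu,\nu).$$

*Proof.* Take $Y\sim\nu$ and $Y'\sim\mu$ with $\|Y'-Y\|=W_2(\mu,\nu)$, and an independent standard Gaussian vector $G$. Fix $\delta>0$. For each $t\in\mathbb R$, the vector $Y_t=Y+t(Y'-Y)+\delta G$ has a density.

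For $\eta\in\{\rho,\sigma\}$, let $X_t^\eta$ be the image of $Y_t$ under the Brenier map from its law to $\eta$. Put $m_\eta(t)=\mathcal C(\eta,\operatorname{law}Y_t)$. For all $s,t$,

$$m_\eta(s)\ge\mathbb E[X_t^\eta\cdot Y_s]=m_\eta(t)+(s-t)\,\mathbb E[X_t^\eta\cdot(Y'-Y)].$$

Thus $m_\eta$ is a finite convex function on $\mathbb R$, and its derivative is $\mathbb E[X_t^\eta\cdot(Y'-Y)]$ for almost every $t$. By Lemma 2,

$$(m_\sigma-m_\rho)'(t)\le\|X_t^\sigma-X_t^\rho\|\,\|Y'-Y\|\le5H\,W_2(\mu,\nu)\quad\text{for a.e. }t.$$

Integrate over $[0,1]$ and let $\delta\to0$. By Cauchy–Schwarz, the noise $\delta G$ changes each of the four correlations by $O(\delta)$. ∎

**Proof of (a).** Let $\mu=(\nabla\phi)_\#\rho$, $\nu=(\nabla\psi)_\#\rho$ and $w=\phi-\psi$. Add a constant to $\psi$ so that $g=w/U^2$ satisfies $\int g\,d\rho=0$. By Lemma 1, $g$ is bounded. Hence Lemma 3 applies to $\sigma_\varepsilon=(1+\varepsilon g)\rho$ for small $\varepsilon>0$.

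Let $\phi_\varepsilon$ be an $R$-Lipschitz Brenier potential from $\sigma_\varepsilon$ to $\mu$, with $\phi_\varepsilon(0)=0$. Young's inequality $x\cdot y\le u(x)+u^*(y)$ is an equality when $y=\nabla u(x)$. Using it for $u=\phi_\varepsilon$ and for $u=\psi$ gives

$$\mathcal C(\sigma_\varepsilon,\mu)-\mathcal C(\rho,\mu)\ge\varepsilon\!\int g\phi_\varepsilon\,d\rho,\qquad
\mathcal C(\sigma_\varepsilon,\nu)-\mathcal C(\rho,\nu)\le\varepsilon\!\int g\psi\,d\rho .$$

By Lemma 3,

$$\int g\,(\phi_\varepsilon-\psi)\,d\rho\le5\,\Big\|U\,\frac{\sqrt{1+\varepsilon g}-1}{\varepsilon}\Big\|_{L^2(\rho)}W_2(\mu,\nu). \tag{6}$$

By Arzelà–Ascoli, $\phi_\varepsilon$ converges locally uniformly to a convex function $\phi_0$ along a sequence $\varepsilon\to0$. By convexity the gradients converge almost everywhere, so $(\nabla\phi_0)_\#\rho=\mu$. Uniqueness in (F1) shows that $\phi_0-\phi$ is constant on the convex set $\{f>0\}$.

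Since $\int g\,d\rho=0$, dominated convergence in (6) yields

$$\|w/U\|_{L^2(\rho)}^2=\int gw\,d\rho\le\tfrac52\,\|Ug\|_{L^2(\rho)}\,W_2(\mu,\nu).$$

As $Ug=w/U$, this proves (a). ∎

## 4. From potentials to maps

**Proof of (b).** Let $w=\phi-\psi-c$ with $c\in\mathbb R$. For a convex body $K$ and a Lipschitz function $\zeta\ge0$,
$$\int_K\nabla\zeta\cdot\nabla\phi\,dx\le R\int_{\partial K}\zeta .$$
For smooth $\phi$ this is Green's formula together with $\Delta\phi\ge0$. The general case follows by mollifying $\phi$.

Let $w_s$ be $w$ truncated to $[-s,s]$. Apply the inequality to the pairs $(s+w_s,\phi)$ and $(s-w_s,\psi)$, and add:

$$\int_{K\cap\{|w|<s\}}|\nabla w|^2dx\le2Rs\operatorname{Per}(K). \tag{7}$$

We use this on the convex bodies $K_t=\{V\le t\}$, $t>0$. Write $p(t)=\operatorname{Per}(K_t)$. The layer-cake and coarea formulas give

$$f=\frac1Z\int_0^\infty e^{-t}\mathbf 1_{K_t}\,dt,\qquad |Df|=\frac1Z\int_0^\infty e^{-t}p(t)\,dt .$$

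If $V(x_0)=0$ and $\theta\ge1$, convexity gives $K_{\theta t}-x_0\subset\theta(K_t-x_0)$. Perimeter is monotone on convex bodies, so $p(\theta t)\le\theta^{d-1}p(t)$. Hence $|Df|<\infty$, and
$$\int_0^\infty e^{-t/\theta}p(t)\,dt\le\theta^d\int_0^\infty e^{-t}p(t)\,dt .$$
Equality holds at $\theta=1$. Differentiating there gives $Z^{-1}\int_0^\infty te^{-t}p(t)\,dt\le d\,|Df|$.

Now fix $\varepsilon>0$ and apply (7) on $K_t$ with $s=\varepsilon(\lambda+t)$. Since $V\le t$ on $K_t$,

$$\int_{\{|w|<\varepsilon(\lambda+V)\}}|\nabla w|^2d\rho\le\frac{2R\varepsilon}Z\int_0^\infty(\lambda+t)e^{-t}p(t)\,dt\le2RA\varepsilon,$$

where $A=(\lambda+d)|Df|$. On the complementary set, use $|\nabla w|\le2R$ and Chebyshev's inequality. With $v=\|w/(\lambda+V)\|_{L^2(\rho)}$, we obtain

$$\|\nabla w\|_{L^2(\rho)}^2\le\inf_{\varepsilon>0}\Big(2RA\varepsilon+\frac{4R^2v^2}{\varepsilon^2}\Big)=\big(108\,R^4A^2v^2\big)^{1/3}.$$

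Raise to the power $3/2$ and minimize over $c$. ∎

**Proof of (c).** Convolution with a small Gaussian preserves log-concavity and increases the covariance. Total variation is lower semicontinuous under $L^1$ convergence. It therefore suffices to treat a positive log-concave Schwartz density $f$ with covariance at least the identity.

Let $X,X'$ be independent with density $f$. Integration by parts gives
$$\mathbb E[\nabla V(X)\cdot(X-y)]=d\qquad\text{for every }y .$$
Taking for $y$ a minimizer of $V$ and using convexity shows that $\mathbb EV(X)\le d$. Convexity also gives
$$L:=V(X)+\nabla V(X)\cdot(X'-X)\le V(X').$$
Since $V\ge0$ and $\mathbb EL=\mathbb EV(X)-d$,

$$\mathbb E|L|=2\,\mathbb EL_+-\mathbb EL\le\mathbb EV(X)+d\le2d .$$

For a unit vector $n$, the density of $n\cdot X'$ is at most $1$. Hence $\mathbb E|n\cdot X'-c|\ge\int_0^{1/2}(1-2t)\,dt=1/4$ for every $c$. Conditioning on $X$, we get
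$$\mathbb E|L|\ge\tfrac14\,\mathbb E|\nabla V(X)|=\tfrac14|Df| .$$
Thus $|Df|\le8d$. ∎

**Proof of (d).** Translate both targets so that their common ball is centred at the origin. This changes neither $T_\mu-T_\nu$ nor $W_2(\mu,\nu)$. By (F1), both maps are then gradients of convex $R$-Lipschitz functions.

Part (b) with $\lambda=4d$, followed by (a), gives the first inequality, because $6\sqrt3\cdot5\cdot\frac52=75\sqrt3$. Part (c) gives the second, because $600\sqrt3<11^3$. ∎

## 5. Two remarks

**General covariance.** Suppose the covariance of $\rho$ has extreme eigenvalues $\lambda_{\min}\le\lambda_{\max}$. A translation and a scalar dilation of the source leave $\|T_\mu-T_\nu\|_{L^2(\rho)}$ unchanged. So we may assume that $\rho$ is centred and $\lambda_{\max}=1$.

If $\tau\le1$ is the variance in the direction of $x$, the proof of Lemma 1 gives $2|x|\le2\tau+(1+\tau)(d+V(x))$. Thus Lemma 1 still holds, and so does (a), which uses isotropy nowhere else. By scaling, the proof of (c) gives $|Df|\le8d/\sqrt{\lambda_{\min}}$. Therefore

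$$\|T_\mu-T_\nu\|_{L^2(\rho)}\le11\,(\lambda_{\max}/\lambda_{\min})^{1/6}\,d^{2/3}R^{2/3}\,W_2(\mu,\nu)^{1/3}.$$

The corresponding power of $\lambda_{\max}/\lambda_{\min}$ in [WW, Remark 6] is $1/2$.

**Strongly log-concave sources.** Suppose $V-\kappa|x|^2/2$ is convex, with $\kappa>0$. In the notation of Lemma 2, the two-map Talagrand inequality [GMW, Lemma 2.2] states that
$$\|X_1-X_0\|^2\le\frac2\kappa\operatorname{Ent}(\sigma\,|\,\rho).$$
Use this in place of Lemma 2, and run the proof of (a) with an arbitrary bounded $g$ of mean zero. Since $\operatorname{Ent}(\sigma_\varepsilon|\rho)=\frac12\varepsilon^2\|g\|_{L^2(\rho)}^2+o(\varepsilon^2)$, we obtain
$$\operatorname{Var}_\rho(\phi-\psi)\le\kappa^{-1}W_2(\mu,\nu)^2 .$$
This is the sharp inequality of [LM, R], here for Lipschitz potentials.
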